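\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ov}{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Remark}
\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof:}]}
 {\ $\blacksquare$\end{trivlist}}

\begin{document}

\title{A simpler proof of the Hodge Conjecture for products of surfaces
with $p_g=1$, $q=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
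We give a new proof that every Hodge class on a product of surfaces with
$p_g=1$, $q=2$ is algebraic, as stated by Ram\'on Mar\'{\i}. His argument
overlooks certain classes on products of CM abelian surfaces. Their algebraicity
follows from the recent proof of the Hodge conjecture for CM abelian varieties.
We reprove that result, replacing its arithmetic part by a short argument with
the values of Hilbert modular forms at CM points.
\end{abstract}

\section*{0\quad Notation and preliminaries}

Varieties are smooth, connected and projective over $\C$. We write $H^k(Y)$ for
$H^k(Y,\Q)$, $Hg(A)$ for the Hodge group of an abelian variety $A$, and
$e(t)=\exp(2\pi it)$. A class in $H^\bullet(Y)_\C$ is \textit{algebraic} if it
is a complex combination of cycle classes. If such a class is rational, it is a
rational combination of them. The group $\Aut(\C)$ acts on $H^\bullet(Y)_\C$
through the coefficients, preserving cup products and algebraic classes.

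\begin{prop}\label{basic}
(a) If $x\in H^2(Y)_\C$ and $\sigma x\in H^{1,1}$ for all $\sigma\in\Aut(\C)$,
then $x$ is algebraic.

(b) A surjection of polarisable Hodge structures is onto on Hodge classes.
\end{prop}
\begin{pf}
The classes in (a) form an $\Aut(\C)$-stable subspace. It is therefore spanned by
rational classes, and the Lefschetz $(1,1)$ theorem applies. The surjection in
(b) splits.
\end{pf}

\section{Introduction}

The subject of this article is the main theorem of Ram\'on Mar\'{\i}
\cite[Theorem 2.14]{RM}: the Hodge conjecture holds for
$S_1\times\cdots\times S_m$ whenever the $S_i$ are surfaces with $p_g=1$, $q=2$.
(His theorem on powers of K3 surfaces is independent of this one, and we do not
discuss it.)

The proof in \cite{RM} reduces the theorem to products of abelian varieties of
dimension at most $2$. It then shows that the Hodge group of a product of
\textit{two} non-isogenous simple factors splits, and passes to any number of
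factors by Goursat's lemma \cite[Proposition 2.18]{RM}. This last step fails for
tori. In fact some products of CM abelian surfaces carry Hodge classes which are
not polynomials in divisors (Remark \ref{exotic}). Abelian surfaces have $p_g=1$,
$q=2$, so every proof of the theorem must produce cycles for these classes.

The only complete proofs we know of combine the reduction in \cite{RM} with the
Hodge conjecture for CM abelian varieties, proved by OpenAI \cite{OAI}. There the
cycles come from a non-zero period of four theta $1$-forms on a ball quotient.
One must also find the Hodge type of every $\Aut(\C)$-conjugate of such a form.
In \cite{OAI} this is done with a moduli space and its reduction modulo $p$, a
relation between Frobenius and Hecke operators, the Hecke parameters of the theta
forms, and $p$-adic Hodge theory. The version in Milne's report \cite[2.7]{Milne},
which refers to van Hoften and Sempliner \cite{vHS} for the period, uses Liu's
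automorphic description of the Albanese variety \cite{Liu21}.

Our proof needs none of these tools. The product of a holomorphic theta form and
an antiholomorphic one is the value at a CM point of a Hilbert modular form whose
coefficients are divisor classes. A conjugate of this value is again a CM value,
so it is again such a product. A positivity argument shows that the factorisation
is unique, and this gives the Hodge type. This argument (Section \ref{stype}) is
the new part of the paper. The reduction to abelian varieties is also shorter
than in \cite{RM}, because we only dominate the cohomology of $S$ and do not
determine its motive.

The rest is due to others, and we include proofs. The approximation argument of
Section \ref{speriod} and the deduction in Section \ref{scm} are those of
\cite{OAI}; the combinatorics goes back to Pohlmann \cite{Po} and Hazama
\cite{Ha03}. Theta $1$-forms were introduced by Kazhdan \cite{Kazhdan} and Shimura
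\cite{Shimura}. For the factorisation of the Kudla--Millson form, compare
\cite{KM,BMM}. The treatment of non-CM factors follows \cite{Ha89,MZ}.

Apart from textbook material, we quote the basic theory of theta functions, the
modularity of the Kudla--Millson series of divisors, the $q$-expansion principle,
and the list of Hodge groups in dimension at most $2$.

\section{Surfaces $S$ with $p_g=1$, $q=2$}

Call an abelian variety \textit{small} if it is a product of abelian varieties of
dimension at most $2$. A point is small.

\begin{prop}\label{dom}
Let $S$ be a surface with $p_g=1$, $q=2$. Then $H^\bullet(S)$ is spanned by the
images of algebraic correspondences from small abelian varieties.
\end{prop}
\begin{pf}
The span $I$ of these images is a Hodge substructure. It contains the algebraic
classes, $H^1(S)=H^1(\mathrm{Alb}\,S)$, and $H^3(S)$ by hard Lefschetz. By the
$(1,1)$ theorem it suffices to show that $I_\C$ contains a generator $\omega$ of
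$H^{2,0}(S)$. For this we may take $S$ minimal. If the Albanese map is onto, then
$\omega$ comes from $\mathrm{Alb}\,S$.

Otherwise the Albanese map is a fibration over a curve $B$ of genus $2$
\cite[V.15]{Beauville}. As $p_g>0$, the general fibre $F$ has genus $g\geq1$, and
$K_S^2\geq0$. Since $\chi(\OO_S)=0$, Noether's formula gives
$$0\geq-K_S^2=\chi_{top}(S)=4(g-1)+\sum_{b\in B}
\bigl(\chi_{top}(F_b)-\chi_{top}(F)\bigr).$$
All terms on the right are non-negative, so they vanish. Hence $g=1$ and every
fibre is a multiple of a smooth elliptic curve \cite[III.11, V.7]{BHPV}. The
$j$-invariant has no poles, so the smooth fibres are isomorphic to a fixed curve
$E$, and the local monodromies on $H^1(E)$ are trivial. The monodromy is thus a
character $\chi:\pi_1(B)\to\Aut(E,0)\subset\C^\times$. It is non-trivial, since
$H^1(S)=H^1(B)$.

Let $B'\to B$ be the cyclic \'etale cover defined by $\chi$. The eigenspaces of
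$\chi$ and $\ov\chi$ in $H^1(B')_\C$ have dimension $-\chi_{top}(B)=2$. Their sum
is defined over $\Q$, because $\chi$ has order $2$, $3$, $4$ or $6$. So it is the
pull-back of $H^1(P)_\C$ under a map from $B'$ to an abelian variety $P$ of
dimension at most $2$.

Over $B'$, the vector field $\partial/\partial z$ of $E$ is well defined along
the smooth fibres. Its contraction with $\omega$ descends to a $1$-form $\eta$ on
an open subset of $B'$, of character $\chi^{\pm1}$. Choose a curve $C\to B'$ over
which the generic fibre becomes isomorphic to $E$. The resulting dominant rational
map $\pi:C\times E\dashrightarrow S$ satisfies $\pi^*\omega=\eta\wedge dz$, up to
a constant. So $\eta$ is holomorphic on all of $B'$, and $\pi^*\omega$ comes from
$P\times E$. Finally $\pi_*\pi^*\omega=(\deg\pi)\,\omega$.
\end{pf}

\section{The case of complex multiplication}

Let $K\subset\C$ be a CM field, Galois over $\Q$, whose real subfield $F$ has
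degree $d\geq2$. We denote the inclusion $K\subset\C$ by $1$, and call the
corresponding real place of $F$ the first place. For $\zeta\in K\setminus F$ put
$$\Phi_\zeta=\{\tau:K\to\C\ :\ \mathrm{Im}\,\tau(\zeta)>0\}.$$
Every CM type of $K$ has this form.

Let $V=K^3$ carry a hermitian form $h$, linear in the first variable, of
signature $(2,1)$ at the first place and positive definite at the others. Let $\B$
be the ball of negative lines in the factor $V_1=V\otimes_K\C$ of
$V_\R=V\otimes_\Q\R$. The group $G=SU(V_\R)=SU(2,1)\times SU(3)^{d-1}$ acts on
$\B$. As $V$ is anisotropic, $X_\Gamma=\Gamma\backslash\B$ is a projective surface
for every neat arithmetic subgroup $\Gamma\subset SU(V)$. We shrink $\Gamma$
whenever convenient; the pull-back on cohomology is injective.

Fix $\ell=\C\epsilon\in\B$ with $h(\epsilon,\epsilon)=-1$, and let $U\subset G$
be its stabiliser. Let $\lambda$ be the character of $U$ on $\ell$. The chart
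$y\mapsto\C(\epsilon+y)$ identifies the tangent space at $\ell$ with
$\ell^\perp\subset V_1$, on which $k\in U$ then acts by
$k_*y=\lambda(k)^{-1}ky$.

\subsection{Theta forms on $X_\Gamma$}\label{sforms}

We recall the standard facts on theta functions \cite{Weil,Folland,Tata}. Let
$(M,\langle\ ,\ \rangle)$ be a symplectic space over $\Q$. Let ${\cal S}(M)$ be
the space of smooth vectors in the Heisenberg representation $\rho$ of $M_\R$,
where
$$\rho(m)\rho(m')=e(\langle m,m'\rangle/2)\,\rho(m+m').$$
The metaplectic group acts on ${\cal S}(M)$ by operators $\varpi(g)$ with
$\varpi(g)\rho(m)\varpi(g)^{-1}=\rho(gm)$. Let $T(M)$ be the space of continuous
functionals on ${\cal S}(M)$ which are fixed by $\rho(\Lambda)$ for some lattice
$\Lambda\subset M$. In a rational Schr\"odinger model, ${\cal S}(M)$ is a Schwartz
space and $T(M)$ consists of the periodic sums of Dirac masses on rational
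lattices.

\begin{enumerate}
\item[(T1)] Let $J$ be a complex structure on $M_\R$ preserving the form, with
$\langle Jm,m\rangle>0$ for $m\neq0$. Up to a scalar there is a unique vector
$v_J\neq0$ for which $m\mapsto d\rho(m)v_J$ is $\C$-linear. It is a Gaussian,
depending continuously on $J$. Under the double cover of the unitary group of $J$,
${\cal S}(M)$ is a completion of $\mathrm{Sym}^\bullet(M_\R,J)\otimes\det^{1/2}$.
The parts of degree $0$ and $1$ are $\C v_J$ and $d\rho(M_\R)v_J$.
\item[(T2)] $T(M)$ separates the points of ${\cal S}(M)$, and
$T(M'\oplus M'')=T(M')\otimes T(M'')$ for orthogonal sums.
\item[(T3)] Each $s\in T(M)$ has finite orbit under the inverse image of any
arithmetic subgroup of $Sp(M)$. This is the theta transformation formula.
\item[(T4)] If $\langle\Lambda,\Lambda\rangle\subset2\zz$, then $T(M)^\Lambda$ has
finite dimension. Its endomorphism algebra is spanned by the $\rho(m)$ with $m$ in
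the dual lattice $\Lambda^*$.
\end{enumerate}

Let $M_\zeta$ be $V$ with the form
$\Tr_{K|\Q}\bigl((\ov\zeta-\zeta)h(x,y)\bigr)$. Write
$V_\R=\bigoplus_{\tau\in\Phi_\zeta}V\otimes_{K,\tau}\C$, and let $J$ be $-i$ on
$\ell$ and $i$ on its orthogonal complement in $V_\R$. Then $J$ is as in (T1).

On $U$ the determinant for $J$ is $\lambda^{-2}$ if $1\in\Phi_\zeta$, and
$\lambda^2$ otherwise. It is a square, so $G$ lifts to the metaplectic group.
Since $G$ has no non-trivial characters, $\varpi$ is the only representation of $G$
satisfying $\varpi(g)\rho(m)\varpi(g)^{-1}=\rho(gm)$. In particular it is
compatible with orthogonal sums. For $s\in T(M_\zeta)$ put
$$\theta_s(g_*y)=s\bigl(\varpi(g)\,d\rho(y)v_J\bigr),\qquad
g\in G,\ y\in\ell^\perp,$$
and let $\Theta_\zeta$ be the space of all the $\theta_s$.

\begin{lemma}\label{forms}
Suppose $1\in\Phi_\zeta$. Each $\theta_s\in\Theta_\zeta$ is a holomorphic $1$-form
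on $\B$ which descends to some $X_\Gamma$. These forms span the cotangent space at
$\ell$, and $\Theta_{\ov\zeta}=\ov{\Theta_\zeta}$.
\end{lemma}
\begin{pf}
By (T1), $U$ acts on $v_J$ by $\lambda^{-1}$. So $y\mapsto d\rho(y)v_J$ is an
injective, $\C$-linear and $U$-equivariant map on the tangent space, and
$\theta_s$ is a well-defined $(1,0)$-form.

The circle $\mathrm{diag}(t,t,t^{-2})\subset SU(2,1)$ has weights $\geq0$ on
$(M_\R,J)$ and weight $2$ on $v_J$. Hence all its weights on ${\cal S}(M_\zeta)$
are at least $2$. The vector $d\rho(y)v_J$ has weight $3$, and the antiholomorphic
tangent directions in $\mathrm{Lie}(G)_\C$ lower weights by $3$. They therefore
kill it, which says that $\theta_s$ is holomorphic.

Descent follows from (T3), and spanning from (T2). Finally $M_{\ov\zeta}$ has the
opposite symplectic form, so its representations are the complex conjugates of
those of $M_\zeta$.
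\end{pf}

\subsection{$\theta_s\wedge\theta_t$ is a CM value}

Put $b=\Tr_{K|\Q}\,h$, and let $M=V\oplus V$ with the form $b(p,q')-b(q,p')$. We
realise ${\cal S}(M)$ as the Schwartz space of $V_\R$, with
\be\label{schr}
\rho(p,q)f(x)=e\bigl(b(q,x)+b(p,q)/2\bigr)f(x+p),\qquad
\varpi(g)f(x)=f(g^{-1}x).
\ee
Then $T(M)$ is the space of periodic functions $\varphi$ on $V$ supported in a
lattice, acting by $f\mapsto\sum_x\varphi(x)f(x)$.

Let $\mathfrak H$ be the upper half-plane. For $z=(z_w)\in\mathfrak H^d$, indexed
by the real places of $F$, put $r=\mathrm{Im}\,z_1$ and
${\bf q}^m=e(\sum_wz_w\,w(m))$. For $x\in V_\R$, the functional $h(\cdot,x)$ is a
holomorphic section of the dual of the tautological bundle on $\B$. Let $R_x$ be
its squared norm, $\B_x$ its zero locus, and $\Omega$ the Chern form of this dual
bundle. The Kudla--Millson form is
$$\psi_x=\exp(-4\pi rR_x)\Bigl(\Omega+2ir\,
\frac{\partial R_x\wedge\ov\partial R_x}{R_x}\Bigr),\qquad\psi_0=\Omega.$$
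It is smooth and closed, and $g^*\psi_{gx}=\psi_x$. In the chart at $\ell$ we have
$R_x=|h(\epsilon+y,x)|^2/(1-h(y,y))$, so the value of $\psi_x$ at $\ell$ is
\be\label{psi}
\psi_x(y,\ov{y'})=\frac{i}{2\pi}\exp(-4\pi rR_x(\ell))
\bigl(4\pi r\,h(y,x)h(x,y')-h(y,y')\bigr).
\ee
For $\varphi\in T(M)$ fixed by $\Gamma$, define
$$\kappa(z,\varphi)=\Bigl[\sum_{x\in V}\varphi(x)\,\psi_x\,{\bf q}^{h(x,x)}\Bigr]
\in H^2(X_\Gamma)_\C.$$

\begin{theorem}[Kudla--Millson]\label{km}
The function $\kappa(\cdot,\varphi)$ is a holomorphic Hilbert modular form of
parallel weight $3$ for a congruence subgroup of $SL_2(F)$. Its constant term is
$\varphi(0)[\Omega]$. For $m\neq0$, the coefficient of ${\bf q}^m$ is the class of
the divisor on $X_\Gamma$ defined by $\sum_{h(x,x)=m}\varphi(x)\B_x$.
\end{theorem}
See \cite{KM}, and also \cite{BMM,Liu11} for the present setting. This is the case
of divisors on a compact quotient. Here the transformation law is Poisson
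summation, and the coefficients are given by the Poincar\'e--Lelong equation
$$\frac{i}{2\pi}\,\partial\ov\partial\int_{4\pi rR_x}^\infty\exp(-t)\frac{dt}{t}
=\psi_x-\delta_{\B_x}.$$
We shall use the following consequence: for $\sigma\in\Aut(\C)$, applying $\sigma$
to the Fourier coefficients of $\kappa(\cdot,\varphi)$ gives
$\kappa(\cdot,\sigma\varphi)$, where $\sigma\varphi=\sigma\circ\varphi$.

For $\zeta\in K\setminus F$, the map $i_\zeta(x)=(x,-\ov\zeta x)$ is a symplectic
embedding of $M_\zeta$ in $M$, with image orthogonal to that of $i_{\ov\zeta}$.
Thus
$$M=M_\zeta\oplus M_{\ov\zeta},\qquad T(M)=T(M_\zeta)\otimes T(M_{\ov\zeta}).$$
Let $z(\zeta)=(\tau(\zeta))_{\tau\in\Phi_\zeta}\in\mathfrak H^d$. Note that
$z(\zeta)=z(\ov\zeta)$.

\begin{prop}\label{value}
There is a constant $c\neq0$ such that
$\theta_s\cup\theta_t=c\,\kappa(z(\zeta),s\otimes t)$ for all $s\in T(M_\zeta)$
and $t\in T(M_{\ov\zeta})$.
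\end{prop}
\begin{pf}
By symmetry we may assume $1\in\Phi_\zeta$. Take $z=z(\zeta)$ and
$$v(x)=\exp(-4\pi rR_x(\ell))\,{\bf q}^{h(x,x)}.$$
Since $d\rho(p,q)=\partial_p+2\pi i\,b(q,\cdot)$, we find for $y\in\ell^\perp$
$$d\rho(i_\zeta y)v=-4\pi r\,h(y,x)\,v,\qquad
d\rho(i_{\ov\zeta}y)v=-4\pi r\,h(x,y)\,v.$$
The first expression is linear in $y$ and the second is antilinear. The same holds
at the definite places. On $\ell$ we have $v(x)=e(\ov{z_1}h(x,x))$, and linear and
antilinear are interchanged. By (T1), $v$ is the tensor product of the Gaussians of
$M_\zeta$ and $M_{\ov\zeta}$, up to a scalar. Moreover, for $y,y'\in\ell^\perp$,
$$d\rho(i_\zeta y)\,d\rho(i_{\ov\zeta}y')v
=4\pi r\bigl(4\pi r\,h(y,x)h(x,y')-h(y,y')\bigr)v.$$
Apply $\varpi(g)$ and then $s\otimes t$, and compare with (\ref{psi}).
\end{pf}

\subsection{The Hodge type of $\sigma\theta_s$}\label{stype}

We first show that a product of this kind determines its factors.

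\begin{lemma}\label{unique}
Let $X$ be a surface, and let $\theta,\alpha:T_1\to H^1(X)_\C$ and
$\eta,\beta:T_2\to H^1(X)_\C$ be linear maps with
$$\theta(s)\cup\eta(t)=\alpha(s)\cup\beta(t)\quad\mbox{for all }s,t.$$
Suppose that $\theta(T_1)$ consists of holomorphic forms which span the cotangent
space at some point, and that $\ov{\theta(T_1)}\subset\eta(T_2)$. Then
$\alpha=c\,\theta$ for a constant $c\neq0$.
\end{lemma}
\begin{pf}
Write $\alpha(s)=a(s)+\ov{a'(s)}$ with $a(s)$ and $a'(s)$ holomorphic. From
$\alpha(s)\cup\alpha(s)=0$ we get
$\alpha(s)\cup\theta(s)\cup\ov{\theta(s)}=0$. Multiply this by $\ov{a(s)}$, or by
$a'(s)$, and integrate. A holomorphic $2$-form of norm zero vanishes, so
$$a(s)\wedge\theta(s)=0,\qquad a'(s)\wedge\theta(s)=0.$$
The map $a'$ is antilinear, so polarising the second identity gives
$a'(s)\wedge\theta(s')=0$ for all $s,s'$. Hence $a'=0$.

The first identity gives $a(s)\wedge\theta(s')=\theta(s)\wedge a(s')$. Consider a
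point where $\theta(T_1)$ spans the cotangent space. There $a(s)$ vanishes whenever
$\theta(s)$ does, so $a$ is $\theta$ followed by an endomorphism of the cotangent
space. Every vector is an eigenvector of this endomorphism, so it is a scalar. Thus
$a=c\,\theta$ on a Zariski open set, for a holomorphic function $c$. Holomorphic
forms on $X$ are closed, so $dc\wedge\theta(s)=0$ for all $s$, and $c$ is constant.
It is not zero, since $\theta(s)\cup\ov{\theta(s)}\neq0$ when $\theta(s)\neq0$.
\end{pf}

Let $\OO$ be the ring of integers of $F$ and $\dd$ its different. The abelian
variety $B_z=\C^d/(\dd^{-1}+\OO z)$ has an action of $\OO$, a principal
polarisation, and for each $n\geq3$ a level structure
$$(\dd^{-1}\otimes\mu_n)\times\OO/n\ \simeq\ B_z[n],\qquad
(q\otimes e(1/n),\,p)\mapsto(q+pz)/n.$$
The moduli space of these data and its Tate object are defined over $\Q$. The
$q$-expansion principle (\cite[\S6]{Rapoport}, \cite[Ch.~I]{Katz}) therefore takes
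the following form.

\begin{theorem}\label{qexp}
Given $z$, $n$ and $\sigma\in\Aut(\C)$, there are $z'\in\mathfrak H^d$ and an
isomorphism $\sigma B_z\simeq B_{z'}$ respecting these structures. There is
$c\neq0$ such that $\sigma(f(z))=c\,f^\sigma(z')$ for every modular form $f$ of
weight $3$ and level $n$. Here $f^\sigma$ is obtained by applying $\sigma$ to the
Fourier coefficients of $f$.
\end{theorem}

\begin{theorem}\label{type}
Let $\theta\in\Theta_\zeta$ and $\sigma\in\Aut(\C)$. The class $\sigma\theta$ has
Hodge type $(1,0)$ if $1\in\sigma\Phi_\zeta$, and $(0,1)$ otherwise.
\end{theorem}
\begin{pf}
By complex conjugation we may assume $1\in\Phi_\zeta$. Choose a lattice
$\Lambda=\Lambda_1\oplus\Lambda_2$ in $M_\zeta\oplus M_{\ov\zeta}$ with
$\langle\Lambda,\Lambda\rangle\subset2\zz$, and write
$T(M)^\Lambda=T_1\otimes T_2$. Take $\Lambda_1$ so small that the forms $\theta_s$,
$s\in T_1$, include $\theta$ and span the cotangent space at $\ell$. Then take
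$\Lambda_2$ so small that their complex conjugates are among the $\theta_t$,
$t\in T_2$.

Let $n$ be a common level for the forms $\kappa(\cdot,\varphi)$,
$\varphi\in T(M)^\Lambda$; we are free to replace it by a multiple. Put
$z=z(\zeta)$. Theorems \ref{km} and \ref{qexp} give $z'$ and $c\neq0$ with
\be\label{conj}
\sigma\kappa(z,\varphi)=c\,\kappa(z',\sigma\varphi),\qquad\varphi\in T(M)^\Lambda.
\ee

\textit{Step 1: $z'$ is a CM point.} As $F+F\zeta=K$, the field $K$ acts on $B_z$
up to isogeny, with CM type $\Phi_\zeta$. So it acts on $B_{z'}\simeq\sigma B_z$
with CM type $\sigma\Phi_\zeta$. Under this action $F+Fz'=K\cdot1$. Hence
$z'=z(\zeta')$ for some $\zeta'\in K$ with $\Phi_{\zeta'}=\sigma\Phi_\zeta$.

\textit{Step 2: comparison of the two splittings of $M$.} Let
$u\in\widehat\zz^\times$ be the cyclotomic character of $\sigma$, and put
$D(p,q)=(p,uq)$ on finite adelic points. Fix a purely imaginary
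$\delta\in K^\times$ which preserves $\dd^{-1}+\OO\zeta$. Let
$N_\zeta\in\End(F^2)$ be multiplication by $\delta$ in the coordinates
$(p,q)\leftrightarrow q+p\zeta$. Its eigenvector in $K^2$ for the eigenvalue
$\delta$ is $(1,-\ov\zeta)$. So the projector of $M=V\otimes_FF^2$ onto $M_\zeta$
along $M_{\ov\zeta}$ is
$$P_\zeta=\tfrac12(1+\delta^{-1}\otimes N_\zeta),$$
and likewise for $\zeta'$. On $n$-torsion points, $\sigma$ sends $(q+pz)/n$ to
$(uq+pz')/n$ and commutes with $\delta$. Therefore
$N_{\zeta'}\equiv DN_\zeta D^{-1}$ modulo $n$, as endomorphisms of
$(\OO\oplus\dd^{-1})\otimes\widehat\zz$.

Let $\Lambda'=D\Lambda$, a lattice in $M$ with dual $D\Lambda^*$. Since $\delta$
and $\Lambda'$ do not depend on $n$, we can take $n$ so divisible that
$P_{\zeta'}-DP_\zeta D^{-1}$ maps $\Lambda'^*\otimes\widehat\zz$ into
$\Lambda'\otimes\widehat\zz$. Then $\Lambda'=\Lambda_1'\oplus\Lambda_2'$ in
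$M_{\zeta'}\oplus M_{\ov{\zeta'}}$, and $D$ carries $\Lambda_j^*/\Lambda_j$ onto
$\Lambda_j'^*/\Lambda_j'$ for $j=1,2$. Write $T(M)^{\Lambda'}=T_1'\otimes T_2'$
accordingly.

\textit{Step 3: $\sigma$ respects the tensor factors.} The action $\rho$ on $T(M)$
extends by continuity to the finite adelic points of $M$, and (\ref{schr}) gives
$$\sigma\rho(m)\sigma^{-1}=\rho(Dm).$$
So $\sigma$ maps $T_1\otimes T_2$ onto $T_1'\otimes T_2'$. By Step 2 and (T4), it
conjugates $\End(T_j)$ onto $\End(T_j')$. By the Skolem--Noether theorem there are
$\sigma$-linear bijections $\sigma_j:T_j\to T_j'$ with
$\sigma(s\otimes t)=\sigma_1s\otimes\sigma_2t$.

\textit{Step 4: conclusion.} Apply Proposition \ref{value} to both sides of
(\ref{conj}). For some constant $c'\neq0$ we get
$$\theta_s\cup\theta_t=c'\,\sigma^{-1}(\theta_{\sigma_1s})\cup
\sigma^{-1}(\theta_{\sigma_2t}),\qquad s\in T_1,\ t\in T_2.$$
The two factors on the right are $\C$-linear in $s$ and in $t$. By Lemma
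\ref{unique}, $\sigma\theta_s$ is a multiple of
$\theta_{\sigma_1s}\in\Theta_{\zeta'}$. As $\Phi_{\zeta'}=\sigma\Phi_\zeta$, Lemma
\ref{forms} gives its Hodge type.
\end{pf}

\subsection{A non-zero period}\label{speriod}

Sums of CM types are taken in the free abelian group on the embeddings of $K$.

\begin{prop}[\cite{OAI}]\label{period}
Let $\Phi_1+\Phi_2=\Phi_3+\Phi_4$, where all four CM types contain $1$. There are
forms $\theta_j\in\Theta_{\zeta_j}$ on some $X_\Gamma$, with
$\Phi_{\zeta_j}=\Phi_j$, such that
$$\int_{X_\Gamma}\theta_1\wedge\theta_2\wedge\ov{\theta_3}\wedge\ov{\theta_4}\neq0.$$
\end{prop}
\begin{pf}
Choose $\zeta_1,\zeta_2$ of types $\Phi_1,\Phi_2$. Let $W$ be the skew-hermitian
$K$-plane with an orthogonal basis $w^0$ of lengths $\ov{\zeta_j}-\zeta_j$. Give
$V\otimes_KW$ the trace of the product form, so that it equals
$M_{\zeta_1}\oplus M_{\zeta_2}$. By Lemma \ref{forms} there is
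$s=s_1\otimes s_2\in T(V\otimes W)$ with $\Xi=\theta_{s_1}\wedge\theta_{s_2}\neq0$.
Choose $\Gamma$ fixing $s_1$ and $s_2$.

Any orthogonal basis $w=(w_1,w_2)$ of $W_\R$ over $K_\R$ determines two CM types,
by the signs of its lengths. It also determines a complex structure $J_w$, defined
on each $V_\R\otimes w_j$ as in Section \ref{sforms}. Fix a basis $y_1,y_2$ of
$\ell^\perp$ and put
$$\nu_w=\bigl(d\rho(y_1\otimes w_1)\,d\rho(y_2\otimes w_2)
-d\rho(y_2\otimes w_1)\,d\rho(y_1\otimes w_2)\bigr)v_{J_w}.$$
This vector depends continuously on $w$. Suppose that $w$ is rational and that both
its types contain $1$. It splits $V\otimes W$ as $M_\zeta\oplus M_{\zeta'}$, for
some $\zeta,\zeta'$ of these types. Expanding $s$ by (T2), we see that
$$\Xi_w(g_*y_1,g_*y_2)=s(\varpi(g)\nu_w)$$
defines a $2$-form $\Xi_w$ in the span of $\Theta_\zeta\wedge\Theta_{\zeta'}$. It
is $\Gamma$-invariant because $s$ is, and $\Xi_{w^0}=\Xi$.

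Now exchange the components of $w_1^0$ and $w_2^0$ at those real places where
$\Phi_1$ and $\Phi_3$ differ. We obtain a real basis $w'$ of types $\Phi_3,\Phi_4$.
Neither the complex structure nor the components at the first place have changed,
so $\nu_{w'}=\nu_{w^0}$. By density of $W$ in $W_\R$ and the Gram--Schmidt process,
$w'$ is a limit of rational orthogonal bases $w$ of types $\Phi_3,\Phi_4$. Then
$\Xi_w\to\Xi$ uniformly on $X_\Gamma$, so $\int\Xi\wedge\ov{\Xi_w}\neq0$ for one of
them. Expand $\Xi_w$ on a finite cover and take a non-zero term.
\end{pf}

\subsection{The Hodge Conjecture for CM abelian varieties}\label{scm}

Say that a class $x\in H^1(Y)_\C$ \textit{belongs to} the CM type $\Phi$ if, for
all $\sigma\in\Aut(\C)$, the class $\sigma x$ has Hodge type $(1,0)$ when
$1\in\sigma\Phi$ and $(0,1)$ otherwise. In that case $\sigma x$ belongs to
$\sigma\Phi$. Theorem \ref{type} says that the forms in $\Theta_\zeta$ belong to
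$\Phi_\zeta$. Call $(\Phi_1,\dots,\Phi_{2p})$ \textit{balanced} if every embedding
of $K$ lies in exactly $p$ of the $\Phi_j$.

\begin{prop}\label{balanced}
Let $x_j\in H^1(Y_j)_\C$ belong to $\Phi_j$, where $(\Phi_1,\dots,\Phi_{2p})$ is
balanced. Then $x_1\otimes\cdots\otimes x_{2p}$ is algebraic on $\prod Y_j$.
\end{prop}
\begin{pf}
For $p=1$ this is Proposition \ref{basic}(a).

For $p=2$, write the types as $\Phi_1,\Phi_2,\ov{\Phi_3},\ov{\Phi_4}$, so that
$\Phi_1+\Phi_2=\Phi_3+\Phi_4$. If $\Phi_1\cap\Phi_2=\emptyset$, apply the case
$p=1$ twice. Otherwise, after applying some $\sigma$, all four $\Phi_j$ contain
$1$. Take the $\theta_j$ of Proposition \ref{period}. The classes
$$\ov{\theta_1}\otimes x_1,\quad\ov{\theta_2}\otimes x_2,\quad
\theta_3\otimes x_3,\quad\theta_4\otimes x_4$$
are algebraic by the case $p=1$. Multiply them on $X_\Gamma\times\prod Y_j$ and
integrate over $X_\Gamma$. The result is a non-zero multiple of
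$x_1\otimes\cdots\otimes x_4$.

For general $p$, we claim that two of the types, say $\Phi_1,\Phi_2$, may be
replaced by any $\Phi_1',\Phi_2'$ with the same sum. Choose non-zero classes
$y_1,y_2$ belonging to $\Phi_1',\Phi_2'$ on surfaces $Z_1,Z_2$, for instance theta
forms. Let $L_j$ be an ample class on $Z_j$, so that
$\int y_j\cup\ov{y_j}\cup L_j\neq0$. Suppose that
$y_1\otimes y_2\otimes x_3\otimes\cdots\otimes x_{2p}$ is algebraic. Multiply it by
$L_1L_2$ and by $x_1\otimes x_2\otimes\ov{y_1}\otimes\ov{y_2}$, which is algebraic
by the case $p=2$, and integrate over $Z_1\times Z_2$. We get a non-zero multiple
of $x_1\otimes\cdots\otimes x_{2p}$, which proves the claim.

In particular, two types may exchange their embeddings above one real place. Such
exchanges bring any balanced family to the form
$(\Phi,\ov\Phi,\dots,\Phi,\ov\Phi)$, where the case $p=1$ applies.
\end{pf}

\begin{theorem}[\cite{OAI}]\label{cm}
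The Hodge conjecture holds for every abelian variety $A$ of CM type.
\end{theorem}
\begin{pf}
The space $H^1(A)$ is free of rank one over a product of CM fields. Choose $K$
containing all their conjugates, and a basis of $H^1(A)_\C$ consisting of
eigenvectors. If $x$ is an eigenvector, so is $\sigma x$, and its Hodge type
depends only on $\sigma|_K$. So $x$ belongs to the CM type
$\{\sigma^{-1}|_K:\sigma x\in H^{1,0}\}$.

Expand a Hodge class of degree $2p$ in monomials $x_1\cup\cdots\cup x_{2p}$. The
class is fixed by every $\sigma$, so all conjugates of each monomial which occurs
have type $(p,p)$. This means that the CM types of its factors are balanced. Apply
Proposition \ref{balanced} and restrict to the diagonal of $A^{2p}$.
\end{pf}

\section{The Hodge Conjecture for $S_1\times\cdots\times S_m$}

\begin{prop}\label{small}
The Hodge conjecture holds for every small abelian variety $A$.
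\end{prop}
\begin{pf}
Up to isogeny $A=A'\times A''$, where $A'$ is of CM type and $A''$ is a product of
simple non-CM abelian varieties $A_i$ of dimension at most $2$. By \cite[\S2]{MZ},
$Hg(A_i)_\C$ is $SL_2$, $SL_2\times SL_2$ or $Sp_4$, and $H^1(A_i)_\C$ is a direct
sum of standard representations of its simple factors.

Write the reductive Lie algebra of $Hg(A)_\C$ as
$\mathfrak z\oplus\mathfrak g_1\oplus\cdots\oplus\mathfrak g_k$, with $\mathfrak z$
central and the $\mathfrak g_j$ simple. It maps onto the Lie algebras of
$Hg(A')_\C$ and of each $Hg(A_i)_\C$. So the $\mathfrak g_j$ kill $H^1(A')_\C$,
and $\mathfrak z$ kills $H^1(A'')_\C$. Moreover
$H^1(A'')_\C=\bigoplus U_j^{\oplus n_j}$, where $\mathfrak g_j=\mathfrak{sp}(U_j)$
and the other simple factors kill $U_j$. The complex span of the Hodge classes of
$A$ is therefore
$$H^\bullet(A')_\C^{\,\mathfrak z}\otimes\bigotimes_j
\Bigl({\textstyle\bigwedge^\bullet}\,U_j^{\oplus n_j}\Bigr)^{\mathfrak{sp}(U_j)}.$$
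The first factor is algebraic by Theorem \ref{cm}. The others are generated in
degree $2$, by the invariant theory of the symplectic group, and so by divisor
classes.
\end{pf}

\begin{theorem}\label{main}
Let $S_1,\dots,S_m$ be surfaces with $p_g=1$ and $q=2$, minimal or not. Then every
Hodge class on $S_1\times\cdots\times S_m$ is algebraic.
\end{theorem}
\begin{pf}
A product of small abelian varieties is small. By Proposition \ref{dom} and the
K\"unneth formula, each $H^{2p}(S_1\times\cdots\times S_m)$ is the sum of the
images of finitely many algebraic correspondences from small abelian varieties. By
Proposition \ref{basic}(b), every Hodge class in it is a sum of images of Hodge
classes. These are algebraic by Proposition \ref{small}.
\end{pf}

\begin{obs}\label{exotic}\rm
Divisors do not suffice in Proposition \ref{small}. Let $K$ be the normal closure
of a non-Galois quartic CM field. Its Galois group is dihedral of order $8$, and it
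has $16$ CM types. Each of the four non-central involutions $\iota$ fixes four
types. No type is fixed by two of them, because any two generate a group containing
complex conjugation. So every $\Phi$ satisfies $\iota\Phi=\Phi$ for exactly one
$\iota$. Then $\Phi^{-1}$ is induced from the quartic field $K^\iota$, and a
non-zero class on an abelian surface with CM by $K^\iota$ belongs to $\Phi$.

Take $\Phi_1,\Phi_2$ differing at exactly two real places, and exchange them at one
of these to get $\Phi_3,\Phi_4$. The family
$(\Phi_1,\Phi_2,\ov{\Phi_3},\ov{\Phi_4})$ is balanced, but no two of its members
are complex conjugate. On a product of four abelian surfaces, the corresponding
class $x_1\otimes\cdots\otimes x_4$ thus lies in the span of the Hodge classes and
not in the algebra generated by divisors.

In terms of Hodge groups, the $16$ types form four Galois orbits, which give four
pairwise non-isogenous simple surfaces. Each has a Hodge group of dimension $2$,
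while the Hodge group of their product has dimension $[K:\Q]/2=4$.
\end{obs}

\end{document}
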